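# The exact reach of an argument regarding "improper" mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard argument against an ignorance interpretation of "improper" mixtures assumes a rule for combining the states of the parts. With no such rule, a contradiction persists in every local environment exactly when the state is coherent across a perfect correlation. Every other finite-dimensional bipartite state, together with sufficiently mixed local environments, has an ignorance interpretation that reproduces all local measurements. For a coherent perfect correlation spoiled by noise of weight $\eta$, the necessary and sufficient environment dimension is of order $1/\eta$.

## I. Introduction

To give a mixed state an "ignorance interpretation" is to say that each individual system is in some pure state, and that the statistical operator records how often each one occurs.

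The mixed states of the parts of an entangled system, the "improper" mixtures, are widely held to allow no such reading. Kirkpatrick (2004) objected that the usual proof, which I follow him in calling the Argument, assumes that the alternatives combine incoherently. He concluded that it establishes nothing, and left aside whether an ignorance interpretation is possible. D'Espagnat (2001), answering an earlier form of the objection, asked that "is really in a state" be given an experimental meaning. His rebuttal, however, assigns a statistical operator to each subensemble of the composite system and then mixes these operators, which restores the disputed step.

This paper gives the phrase an experimental meaning for each part, assumes nothing about how the parts combine, and determines what remains of the Argument. On an exceptional set of states a contradiction can still be derived. Everywhere else, once local environments are included, a consistent model exists, so *no* argument from these premises can succeed. I do not claim that such models describe nature.

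## II. The Argument

The Argument runs as follows.

> The parts of $\sum_j c_j|j\,j\rangle$ have the state $\sum_j|c_j|^2|j\rangle\langle j|$. Suppose each part is really in one of the states $|j\rangle$. The correlation is perfect, so the whole is in one of the states $|j\,j\rangle$. Its state is then the mixture of these, and is not the superposition we began with.

Remove the passage from the parts to the whole, and allow any ensemble of pure states. What is left is the requirement that a part which is really in a state obeys the Born rule for that state.

All systems below are finite-dimensional, and all POVMs have finitely many outcomes. I write $\omega(H)=\operatorname{Tr}\omega H$, $\langle H\rangle_\alpha=\langle\alpha|H|\alpha\rangle$ and $P^\perp=1-P$.

> **Definition.** A bipartite state $\omega$ *admits an ignorance interpretation* if there is a random pair of unit vectors $(\alpha,\beta)$ with the following property. For all local POVMs $\{E_a\}$, $\{F_b\}$ there is a random probability distribution $\pi(a,b)$, on the same probability space, with
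> $$\sum_b\pi(a,b)=\langle E_a\rangle_\alpha,\qquad \sum_a\pi(a,b)=\langle F_b\rangle_\beta,\qquad \mathbb E\,\pi(a,b)=\omega(E_a\otimes F_b).\tag{1}$$

The law of $(\alpha,\beta)$ does not depend on the measurements. The property is preserved by mixing states. It is also preserved by embedding the local spaces in larger ones, since POVMs can be compressed.

For projective measurements on qubits, this is the crypto-nonlocal model of Leggett (2003). The extension to POVMs was suggested by Branciard (2013). Such models are known to fail for the singlet (Leggett, 2003; Branciard et al., 2008; Colbeck and Renner, 2008) and for maximally entangled states in any dimension (Ghirardi and Romano, 2012; Sheng et al., 2025). Yang and Shi (2026) find that Leggett's inequality detects pure two-qubit states exactly when their concurrence exceeds about $0.896$.

The closest positive result is that of Branciard (2013). He constructed a model for projective measurements on two-qubit Werner states of visibility at most $(2+\sqrt2)/4$. No model exists for these states above visibility $\sqrt3/2$.

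## III. The result

For a state $\rho$ of $\mathcal{AB}$ and local effects $E,F$, the probability of disagreement is
$$\Delta_\rho(E,F)=\rho\big(E\otimes(1-F)\big)+\rho\big((1-E)\otimes F\big).$$
A pair of projections $(P,Q)$ with $\Delta_\rho(P,Q)=0$ is a *perfect correlation*. It is *coherent* if $(P\otimes Q)\rho(P^\perp\otimes Q^\perp)\neq0$.

Give the two parts environments $\mathcal A'$, $\mathcal B'$ of dimension $m$, and put
$$\rho^{[m]}=\rho\otimes\frac{1_{\mathcal A'}}m\otimes\frac{1_{\mathcal B'}}m .$$
The parts are now $\mathcal{AA}'$ and $\mathcal{BB}'$. Each must be assigned a pure state, and every POVM on each must be reproduced.

**Theorem 1.**

*(a) If $\rho$ has a coherent perfect correlation, then no state of $\mathcal{AA}'|\mathcal{BB}'$ with marginal $\rho$ admits an ignorance interpretation, whatever the dimensions of $\mathcal A'$ and $\mathcal B'$.*

*(b) If it has none, then $\rho^{[m]}$ admits an ignorance interpretation for all sufficiently large $m$.*

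Part (a) covers the state in the Argument, even when an external record makes its branches partly distinguishable. Part (b) covers, among others, every state of full rank. It extends to $\rho\otimes\tau_{\mathcal A'}\otimes\tau_{\mathcal B'}$ whenever all eigenvalues of $\tau_{\mathcal A'}$ and $\tau_{\mathcal B'}$ are at most $1/m$. Indeed, such environment states are mixtures of maximally mixed states on $m$-dimensional subspaces.

The passage between the two cases has an exact order.

**Theorem 2.** *Let $\rho$ have a coherent perfect correlation, and let $\rho_\eta=(1-\eta)\rho+\eta\,\rho_A\otimes\rho_B$ with $0<\eta\le1$. There are constants $c,C>0$, depending only on $\rho$, such that $\rho_\eta^{[m]}$ admits an ignorance interpretation if $m\ge C/\eta$, and admits none if $m<c/\eta$.*

Copies of the state can take the place of the environments.

**Theorem 3.** *If $\rho$ has full rank and maximally mixed marginals, then $\rho^{\otimes n}$ admits an ignorance interpretation for all sufficiently large $n$.*

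Thus Werner states of *every* visibility below $1$ acquire a model, for all POVMs, when enough copies are taken together.

## IV. The contradiction

**Proposition 1.** *Let $\omega$ admit an ignorance interpretation, and let its second part have dimension $D$. On that part let $Q$ be a projection, let $Z=Q-Q^\perp$, and let $W$ be a Hermitian contraction anticommuting with $Z$. Then, for all Hermitian contractions $A_0,A_1$ on the first part,*
$$\omega(A_1\otimes W)^4\le24D\,\big[1-\omega(A_0\otimes Z)^2\big].\tag2$$

*Proof.* For $s,t=\pm1$ we have $|s-t|=1-st$. Applying (1) to the POVMs $(1\pm A)/2$ and $(1\pm B)/2$ gives Leggett's basic inequality
$$\mathbb E\,|\langle A\rangle_\alpha-\langle B\rangle_\beta|\le1-\omega(A\otimes B).$$

If $B_1,B_2$ are anticommuting Hermitian contractions, then $B=\pm\cos\varphi\,B_1+\sin\varphi\,B_2$ is a contraction. Averaging over the sign, as in Branciard et al. (2008), gives $|\cos\varphi|\,\mathbb E|\langle B_1\rangle_\beta|+\sin\varphi\;\omega(A\otimes B_2)\le1$. Optimizing $\varphi$ gives a relation of the same form as the duality relation of Englert (1996):
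$$\big(\mathbb E|\langle B_1\rangle_\beta|\big)^2+\omega(A\otimes B_2)^2\le1.\tag3$$

If $Q$ is $0$ or $1$, then $W=0$ and there is nothing to prove. Otherwise we may assume $1\le\operatorname{rank}Q\le k=\operatorname{rank}Q^\perp$. Let $V$ be a Haar-random isometry from the range of $Q$ into that of $Q^\perp$, and put $z=\langle Z\rangle_\beta$.

For fixed $\beta$, the number $\langle V+V^\dagger\rangle_\beta$ is distributed as $x\sqrt{1-z^2}$, where $x$ is a coordinate of a uniform point of $S^{2k-1}$. Since $\mathbb Ex^2=1/(2k)$ and $\mathbb Ex^4\le3/(2k)^2$, Hölder's inequality gives $\mathbb E|x|\ge(6D)^{-1/2}$. Use (3) with $B_1=V+V^\dagger$ and $B_2=Z$, and average over $V$:
$$\mathbb E\sqrt{1-z^2}\le\sqrt{6D\,[1-\omega(A_0\otimes Z)^2]}.$$
Now use (3) with $B_1=Z$ and $B_2=W$:
$$\omega(A_1\otimes W)^2\le1-(\mathbb E|z|)^2\le2\,\mathbb E(1-|z|)\le2\,\mathbb E\sqrt{1-z^2}.$$
The two estimates give (2). ∎

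*Proof of Theorem 1(a) and of the lower bound in Theorem 2.* Let $(P,Q)$ be a coherent perfect correlation. With $A_0=P-P^\perp$ we have $\rho(A_0\otimes Z)=1$. The operators $A_1\otimes W$ span all Hermitian operators that anticommute with $1\otimes Z$. Coherence therefore provides one with $\rho(A_1\otimes W)=g\ne0$. Extended by the identity, these observables violate (2) in every extension of $\rho$.

For Theorem 2, note that $\rho_B$ commutes with $Q$, so $\rho_\eta(A_1\otimes W)=(1-\eta)g$. Also $\rho_\eta(A_0\otimes Z)\ge1-2\eta$. For $\eta\le\frac12$, inequality (2) therefore requires
$$(g/2)^4\le96\,\eta\,m\dim\mathcal B .$$
Taking $c\le\frac12$ makes the claim vacuous for $\eta>\frac12$. ∎

## V. The construction

The vectors $\alpha$ and $\beta$ will be independent and random. We use the familiar fact that a random pure state of a large system imitates a mixed state (e.g., Popescu et al., 2006). That imitation is approximate, and it fails for individual outcomes of a fine measurement. The work lies in obtaining (1) exactly.

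### A. Tools

Let $\omega$ have invertible marginals. Let $\alpha,\beta$ be independent, with $\mathbb E|\alpha\rangle\langle\alpha|$ and $\mathbb E|\beta\rangle\langle\beta|$ equal to these marginals.

In dimension $D$ it suffices to treat POVMs with at most $D^2$ effects, all of rank one. To see this, split the effects into rank-one pieces $E_a$. The vector $(1,\dots,1)$ is a mixture of vertices of the polytope $\{t\ge0:\sum_at_aE_a=1\}$, and each vertex has at most $D^2$ nonzero entries. Solutions of (1) for the resulting POVMs can be mixed, and their outcomes merged.

Fix two such POVMs. Put $w(a,b)=\omega(E_a\otimes F_b)$, with marginals $w(a),w(b)>0$, and set
$$p(a)=\langle E_a\rangle_\alpha=w(a)X_a,\qquad q(b)=\langle F_b\rangle_\beta=w(b)Y_b .$$
Then $\mathbb EX_a=\mathbb EY_b=1$.

A *coupling* is a joint distribution with marginals $p$ and $q$. When a coupling must be chosen from a polytope, we take the one of least Euclidean norm, which is a measurable choice. A *target* is a joint distribution $u$ with the same marginals as $w$ and with $|u-w|\le w/2$. Inequalities between arrays are entrywise.

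**Lemma 1.** *Suppose that for every target $u$ there is a random coupling with $|\mathbb E\pi-u|\le w/4$. Then there is one with $\mathbb E\pi=w$.*

*Proof.* We use successive approximation, as in the open mapping theorem. Put $e_0=0$. For $k\ge1$, choose $\pi_k$ for the target $u_k=w+2e_{k-1}$, and put $e_k=u_k-\mathbb E\pi_k$. Then $e_k$ has zero marginals and $|e_k|\le w/4$, so $u_{k+1}$ is a target. The coupling $\sum_k2^{-k}\pi_k$ has mean $\sum_k2^{-k}(w+2e_{k-1}-e_k)=w$. ∎

Fix a target, and define
$$K(a,b)=u(a,b)X_aY_b,\qquad J(a,b)=p(a)q(b).$$
The array $K$ has the desired mean $u$ but need not be a coupling, whereas $J$ always is one. Since $\mathbb EK/12\le w/8$, Lemma 1 reduces our task to finding, for every target, a random coupling with
$$\mathbb E\,\big(|\pi-K|-K/12\big)_+\le w/8.\tag4$$

Regard the outcomes as the vertices of a complete bipartite graph. A *cut* $R$ consists of a set $S$ of $a$'s and a set $T$ of $b$'s. Define its mass, its boundary weight for an array $G$, and its imbalance by
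$$\nu(R)=p(S)+q(T),\qquad \partial_G(R)=G(S\times T^c)+G(S^c\times T),$$
$$\Phi(R)=p(S)-q(T)-K(S\times T^c)+K(S^c\times T).$$
Equivalently,
$$\Phi(R)=\sum_{a\in S}\Big[p(a)-\sum_bK(a,b)\Big]-\sum_{b\in T}\Big[q(b)-\sum_aK(a,b)\Big].$$
So $\Phi$ is additive, $\Phi(R^c)=-\Phi(R)$, and $\mathbb E\Phi(R)=0$ for each fixed $R$.

**Lemma 2.** *Let $0\le\theta\le1$ and $G=(1-\theta)K+\theta J$. If $(1-\theta)|\Phi(R)|\le\partial_G(R)/12$ for every cut, then some coupling satisfies*
$$|\pi-K|\le K/12+2\theta(K+J).\tag5$$

*Proof.* We seek $\pi-G$ as a flow with net outflow $(1-\theta)\Phi(R)$ from each $R$, using undirected edge capacities $G/12$. By the theorem of Gale (1957), a flow with prescribed outflows summing to zero exists if no set's outflow exceeds the capacity of its boundary. This gives a coupling with $|\pi-G|\le G/12$, and (5) follows. ∎

Call $K$ *$\delta$-balanced* if $|\sum_bu(b|a)Y_b-1|\le\delta$ for all $a$, and $|\sum_au(a|b)X_a-1|\le\delta$ for all $b$. In that case the total $K$-weight at each vertex is within a factor $1\pm\delta$ of its mass, and
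$$|\Phi(R)|\le\delta\,\nu(R).\tag6$$
We shall also use the elementary inequality
$$x(1-y)+y(1-x)\ge\tfrac12\min(x+y,\;2-x-y)\qquad(0\le x,y\le1).\tag7$$

Finally, Haar measure on $U(m)$, with the Hilbert–Schmidt metric, satisfies a logarithmic Sobolev inequality with constant $6/m$ (Meckes and Meckes, 2013). By the moment estimates of Aida and Stroock (1994), Lipschitz functions then obey
$$\|f-\mathbb Ef\|_k\le C_0\sqrt{k/m}\;\big\||\nabla f|\big\|_k\qquad(k\ge2),\tag8$$
where $C_0$ is an absolute constant. The next lemma uses the standard device of applying (8) twice (cf. Adamczak and Wolff, 2015).

**Lemma 3.** *Let $\alpha=(1\otimes U)\alpha_0$, where $\alpha_0$ is a unit vector and $U$ is Haar-distributed in $U(m)$. Let $H$ be Hermitian, with $\|H\|\le L$ and $\mathbb E\|H\alpha\|^2\le Ls$. Then, for $0<\delta\le1$ and an absolute constant $c_0>0$,*
$$\Pr\big(|\langle H\rangle_\alpha-\mathbb E\langle H\rangle_\alpha|>\delta s\big)\le e^2\exp(-c_0\delta^2ms/L).$$
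*If $H\ge0$, the second hypothesis follows from $\mathbb E\langle H\rangle_\alpha\le s$.*

*Proof.* The function $h=\|H\alpha\|$ is $L$-Lipschitz in $U$, so $\|h\|_k\le\sqrt{Ls}+C_0L\sqrt{k/m}$. Since $|\nabla\langle H\rangle_\alpha|\le2h$,
$$\|\langle H\rangle_\alpha-\mathbb E\langle H\rangle_\alpha\|_k\le2C_0\sqrt{kLs/m}+2C_0^2Lk/m.$$
For $k=c_0\delta^2ms/L$ with $c_0$ small, this is at most $\delta s/e$. If $k\ge2$, apply Markov's inequality. If $k<2$, the claim is trivial. The last assertion follows from $H^2\le LH$. ∎

### B. Environments

Restrict $\mathcal A$ and $\mathcal B$ to the supports of $\rho_A$ and $\rho_B$. Then $\rho_A,\rho_B\ge\lambda$ for some $\lambda>0$, and both dimensions are at most $1/\lambda$. In this subsection and the next, $c$ and $C$ denote positive constants that depend only on $\lambda$ and may change from line to line.

Let $\gamma\in[0,1]$ be the minimum of $\Delta_\rho(P,Q)$ over the compact set of pairs of projections other than $(0,0)$ and $(1,1)$. For effects with $x=\rho_A(E)$ and $y=\rho_B(F)$,
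$$\Delta_\rho(E,F)\ge\gamma\,[x(1-y)+y(1-x)].\tag9$$
This holds for projections by the definition of $\gamma$, and both sides are affine in each effect.

Take $\omega=\rho^{[m]}$ with $m\ge1/\lambda$. Obtain $\alpha$ from a fixed purification of $\rho_A$ by a Haar-random unitary on $\mathcal A'$. Obtain $\beta$ from $\rho_B$ in the same way, independently. These vectors have the required means, and their reduced states on $\mathcal A$ and $\mathcal B$ are always *exactly* $\rho_A$ and $\rho_B$.

The operators $M_a=\operatorname{Tr}_{\mathcal A'}E_a/m$ and $N_b=\operatorname{Tr}_{\mathcal B'}F_b/m$ form POVMs, and $w(a,b)=\rho(M_a\otimes N_b)$. Since $w(a)\ge\lambda\operatorname{Tr}M_a$ and $w(b)\ge\lambda\operatorname{Tr}N_b$,
$$w(a,b)\le\frac{w(a)w(b)}\lambda,\qquad \frac{\|E_a\|}{w(a)}\le\frac m\lambda,\qquad\frac{\|F_b\|}{w(b)}\le\frac m\lambda.\tag{10}$$

**Proposition 2.** *For every target there are a random $\theta\in[0,1]$ and a random coupling satisfying (5), with*
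$$\Pr(\theta>t)\le Ce^{-cm(t+\gamma)}\qquad(t\ge0).$$

*Proof.* Put $\delta=1/1000$.

*Step 1: a regular event.* Partition the state space of $\mathcal B$ into at most $C$ sets of trace-norm diameter at most $\frac12$. Group the outcomes $a$ into *cells* according to which set contains the conditional state $\operatorname{Tr}_{\mathcal A}[\rho(M_a\otimes1)]/w(a)$. If $a,a'$ share a cell, then
$$\sum_b\min\{u(b|a),u(b|a')\}\ge\tfrac12\sum_b\min\{w(b|a),w(b|a')\}\ge\tfrac38 .$$
Group the outcomes $b$ in the same way. Call a union of cells a *coarse* cut. There are at most $C$ coarse cuts, and they do not depend on $(\alpha,\beta)$.

Call $(\alpha,\beta)$ *regular* if the following hold:

1. $K$ is $\delta$-balanced.
2. Whenever $a,a'$ share a cell, $\sum_b\min\{u(b|a),u(b|a')\}Y_b\ge\frac14$. The same holds with the sides exchanged.
3. Every coarse cut has $|\nu(R)-\mathbb E\nu(R)|\le\lambda/12$.

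By (10), each sum in conditions 1 and 2 is the expectation value in $\alpha$ or $\beta$ of an operator between $0$ and $3/(2\lambda)$, and has mean at most $1$. The same is true of $p(S)$ and $q(T)$ in condition 3. There are at most $Cm^4$ such quantities. Lemma 3 with $s=1$ therefore gives $\Pr(\text{not regular})\le Ce^{-cm}$.

In Steps 2 and 3 we assume regularity.

*Step 2: small cuts.* By (10), $K(S\times T)\le3p(S)q(T)/(2\lambda)\le3\nu(R)^2/(8\lambda)$. If $\nu(R)\le\lambda/3$, it follows that
$$\partial_K(R)\ge(1-\delta)\nu(R)-2K(S\times T)\ge\nu(R)/2 .$$
Call $R$ *large* if both $\nu(R)$ and $\nu(R^c)$ exceed $\lambda/3$. By (6) and (7),
$$|\Phi(R)|\le2\delta\,\partial_K(R)\ \text{ if $R$ is not large},\qquad \partial_J(R)\ge\lambda/6\ \text{ if $R$ is large}.\tag{11}$$

*Step 3: reduction to coarse cuts.* Given any cut $R$, let $R^*$ be the union of the cells that have at least half their mass in $R$. For $a\in S$ and $a'\notin S$ in one cell, condition 2 gives
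$$\sum_{b\notin T}u(b|a)Y_b+\sum_{b\in T}u(b|a')Y_b\ge\tfrac14 .$$
So either the first sum is at least $\frac18$ for every such $a$, or the second is at least $\frac18$ for every such $a'$. Hence the boundary edges of $R$ that meet the cell have $K$-weight at least $\frac18$ of the mass of the cell's lighter part. The same holds for cells of $b$'s. Each edge meets two cells, so
$$\nu(R\,\triangle\,R^*)\le16\,\partial_K(R).$$
Balance now gives $\partial_K(R^*)\le33\,\partial_K(R)$ and $|\Phi(R)-\Phi(R^*)|\le16\delta\,\partial_K(R)$.

Define
$$\zeta=\max_{R\text{ coarse}}\big(|\Phi(R)|-2\delta\,\partial_K(R)\big)_+ .$$
Then every cut satisfies
$$|\Phi(R)|\le\zeta+82\delta\,\partial_K(R)\le\zeta+\partial_K(R)/12.\tag{12}$$

Put $\theta=\min(1,72\zeta/\lambda)$ on the regular event, and $\theta=1$ elsewhere. The hypothesis of Lemma 2 is trivial if $\theta=1$. If $\theta<1$, it follows from (11) and (12), because $\zeta=\theta\lambda/72\le\theta\,\partial_J(R)/12$ for large $R$. This gives the coupling.

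*Step 4: the tail of $\theta$.* Fix a coarse cut $R$ and $t\ge0$. Put $\chi=\partial_u(R)$ and $s=\chi+t$. I claim that, on the regular event and apart from probability $Ce^{-cms}$, each of
$$p(S),\qquad q(T),\qquad K(S\times T^c),\qquad K(S^c\times T)$$
is within $\delta s/4$ of its mean.

For $p(S)$, put $E=\sum_{a\in S}E_a$, $M=\sum_{a\in S}M_a$, $N=\sum_{b\in T}N_b$ and $H=E-M\otimes1$. Because $\alpha$ reduces exactly to $\rho_A$, we have $\langle H\rangle_\alpha=p(S)-\mathbb Ep(S)$. Moreover,
$$\mathbb E\|H\alpha\|^2\le\rho_A(M-M^2)\le\Delta_\rho(M,N)=\partial_w(R)\le2\chi .$$
The first inequality follows by expanding $H^2$ and using $E^2\le E$. The second is $x(1-x)\le x(1-y)+y(1-x)$, applied to the commuting effects $M\otimes1$ and $1\otimes N$. Thus a cut with little boundary also fluctuates little. Lemma 3 applies with $L=2$, and $q(T)$ is treated symmetrically.

Next,
$$K(S\times T^c)=\Big\langle\sum_{a\in S}r_aE_a\Big\rangle_\alpha,\qquad r_a=\sum_{b\notin T}u(b|a)Y_b .$$
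Its mean over $\alpha$ is $\langle\sum_{b\notin T}u(S|b)F_b\rangle_\beta$. This is the expectation value of an effect, and its mean is at most $s$. By Lemma 3 it is within $\delta s/8$ of its mean, apart from probability $Ce^{-cms}$.

Fix a $\beta$ for which this holds and for which all $r_a\le2$, as balance requires. The mean over $\alpha$ is then at most $2s$. Lemma 3 in $\alpha$, with $L=4$, bounds the remaining deviation by $\delta s/8$, again apart from probability $Ce^{-cms}$. The quantity $K(S^c\times T)$ is treated in the same way, and the claim is proved.

When these four bounds hold, $|\Phi(R)|\le\delta s$ and $\partial_K(R)\ge\chi-\delta s/2$. Therefore
$$|\Phi(R)|-2\delta\,\partial_K(R)\le2\delta(s-\chi)\le t .$$

By (11), only large cuts contribute to $\zeta$ on the regular event. By condition 3, such a coarse cut has $\lambda/4\le\mathbb E\nu(R)\le2-\lambda/4$. Then (7) and (9) give $\chi\ge\frac12\Delta_\rho(M,N)\ge\gamma\lambda/16$. Summing over these cuts,
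$$\Pr(\text{regular and }\zeta>t)\le Ce^{-cm(t+\gamma)}.$$
Since $\theta\le1$ and $\gamma\le1$, the probability of the irregular event can be absorbed into the stated bound. ∎

### C. Completion of Theorems 1 and 2

*Proof of the upper bound in Theorem 2.* Apply Proposition 2 to $\rho_\eta$. Its marginals, and hence the constants, do not depend on $\eta$.

The tail bound gives $\mathbb E\theta^2\le C/m^2$. Lemma 3 and (10) give $\Pr(X_a>1+s)\le e^{2-c_0\lambda s}$ for $s\ge1$. So $\mathbb EX_a^2\le C$, and likewise $\mathbb EY_b^2\le C$. By independence and the Cauchy–Schwarz inequality, $\mathbb E\,\theta X_aY_b\le C/m$.

The noise gives $w(a,b)\ge\eta\,w(a)w(b)$, so $K+J\le(\frac32+\eta^{-1})\,w(a,b)X_aY_b$. Hence
$$\mathbb E\,2\theta(K+J)\le\frac{C}{m\eta}\,w .$$
By (5), condition (4) holds once $m\eta$ exceeds a constant. ∎

For Theorem 1(b) we cannot fall back on $J$, because $w$ may have zeros. The next lemma supplies a substitute.

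**Lemma 4.** *Suppose $\gamma>0$, and put $t=\lambda\gamma^2/16$. For every $(\alpha,\beta)$ in the ensemble of Section V.B there is a coupling $\pi\le2t^{-2}m^2w$.*

*Proof.* By the max-flow min-cut theorem, it suffices to prove that for all $S,T$,
$$p(S)+q(T)-1\le2t^{-2}m^2\,w(S\times T).\tag{13}$$

Let $E=\sum_{a\in S}E_a$ and $F=\sum_{b\in T}F_b$. Let $\hat E,\hat F$ be their partial traces over the environments, so that $\rho(\hat E\otimes\hat F)=m^2w(S\times T)$. Let $P,Q$ be the spectral projections of $\hat E,\hat F$ for eigenvalues above $t$.

We have $\|E^{1/2}(P^\perp\otimes1)\alpha\|^2\le\operatorname{Tr}P^\perp\hat E\le t/\lambda=\gamma^2/16$. Hence $\sqrt{p(S)}\le\sqrt{\rho_A(P)}+\gamma/4$. Both roots are at most $1$, so $p(S)\le\rho_A(P)+\gamma/2$. With the same estimate for $q(T)$,
$$p(S)+q(T)-1\le\rho_A(P)+\rho_B(Q)-1+\gamma=2\rho(P\otimes Q)-\Delta_\rho(P,Q^\perp)+\gamma .$$

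If neither $P$ nor $Q$ is $1$, then $\Delta_\rho(P,Q^\perp)\ge\gamma$, and (13) follows from $\hat E\otimes\hat F\ge t^2P\otimes Q$. If $Q=1$, then $\rho(\hat E\otimes\hat F)\ge t\lambda\operatorname{Tr}E\ge t^2p(S)$, which also gives (13). The case $P=1$ is symmetric. ∎

*Proof of Theorem 1(b).* Suppose first that $\gamma>0$. Use the coupling of Proposition 2 when $\theta=0$, and that of Lemma 4 when $\theta>0$. By (10), $K\le Cm^2w$. The left side of (4) is therefore at most
$$C\gamma^{-4}m^2e^{-cm\gamma}\,w .$$
For all large $m$ this is at most $w/8$, uniformly in the measurements and the target.

In general, use induction on the sum of the ranks of the marginals. If $\gamma=0$, there is a perfect correlation $(P,Q)$ other than $(0,0)$ and $(1,1)$. The marginals are invertible, so neither projection is $0$ or $1$. By hypothesis the correlation is not coherent. So $\rho$ is a mixture of a state $\rho_1$ supported on $P\otimes Q$ and a state $\rho_2$ supported on $P^\perp\otimes Q^\perp$, both with smaller marginal ranks.

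A coherent perfect correlation of $\rho_1$ or $\rho_2$ on its own local supports would, when extended by zero, be one of $\rho$. Thus the induction hypothesis applies to both states. Mixing their models gives a model for $\rho^{[m]}$. ∎

### D. Copies

*Proof of Theorem 3.* We may assume that both dimensions are at least $2$. Here constants depend only on $\rho$. Write $\rho=(1-\eta)\sigma+\eta\,\rho_A\otimes\rho_B$, where $0<\eta<1$ and $\sigma$ is a state with the same marginals. Take $\omega=\rho^{\otimes n}$. Let $\alpha,\beta$ be independent uniform unit vectors in the two local spaces, whose dimensions we call $m_A,m_B$. There are $e^{O(n)}$ outcomes.

Expand $\rho^{\otimes n}$, and consider a term with $k$ factors $\rho_A\otimes\rho_B$. In this term the outcome $a$ has probability $w(a)$, and the conditional state on the other side has norm at most $2^{-k}$. With $\kappa=1-\eta/2$, and using the symmetry between the sides, we obtain
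$$\eta^n\le\frac{w(a,b)}{w(a)w(b)}\le\kappa^n\min(m_A,m_B).\tag{14}$$

The maximal correlation of a state is the largest correlation coefficient between local observables. For $\rho$ it is at most $1-\eta$, and it is unchanged by tensor powers (Beigi, 2013). So for a cut with $x=w(S)$ and $y=w(T)$,
$$2\,[w(S\times T)-xy]\le2(1-\eta)\sqrt{x(1-x)y(1-y)}\le(1-\eta)[x(1-y)+y(1-x)].$$
Write $w(R)=x+y$. By (7),
$$\partial_u(R)\ge\tfrac12\partial_w(R)\ge\eta\,w(R)/4\qquad\text{if }w(R)\le1.\tag{15}$$

Put $\tau=\eta/200$. Call a vertex *low* if its $X_a$ or $Y_b$ is below $\tau$, and *high* otherwise. For large $n$, the following hold apart from probability $e^{-cn^2}$:

1. $K$ is $n^{-3}$-balanced.
2. All $X_a$ and $Y_b$ are at most $n^2$.
3. At every vertex, at most a fraction $\eta/8$ of the $u$-weight goes to low vertices.

The first two follow from Lemma 3 and a union bound. On the second side, for instance, take $L=\frac32\kappa^nm_B$ and $s=1$ for condition 1, using (14). For condition 2, take $L=m_B$ and $s=n^2-1$.

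For condition 3, fix $a$ and consider
$$f(\beta)=\Big[\sum_bu(b|a)\big(2\sqrt\tau-\sqrt{Y_b}\big)_+^2\Big]^{1/2}.$$
By (14), its squared Lipschitz constant is at most $\frac32\kappa^nm_B$. The effects have rank one, so $\Pr(Y_b<y)\le y$, and hence $\mathbb Ef^2\le16\tau^2$. For large $n$, inequality (8) with $k=n^2$ gives $\Pr(f>5\tau)\le e^{-n^2}$. When $f\le5\tau$, the fraction in question is at most $f^2/\tau\le\eta/8$. Now take a union bound over the vertices of both sides.

Assume conditions 1–3, and let $R$ be any cut, with high part $R_h$ and low part $R_\ell$. Replacing $R$ by its complement if necessary, we may assume $w(R_h)\le1$. By (15) and condition 3, the edges from $R_h$ to high vertices outside $R$ have $u$-weight at least $\eta\,w(R_h)/8$. With condition 2,
$$\partial_K(R)\ge\tau^2\eta\,w(R_h)/8\ge c\,\nu(R_h)/n^2 .$$

The edges from any vertex to high vertices have $K$-weight at least $1-n^{-3}-\tau\ge\frac12$ times its mass. For a vertex of $R_\ell$, these edges either leave $R$ or end in $R_h$. Hence $\nu(R_\ell)/2\le\partial_K(R)+2\nu(R_h)$.

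Altogether $\nu(R)\le Cn^2\partial_K(R)$. By (6), $|\Phi(R)|\le\partial_K(R)/12$ for large $n$, so Lemma 2 applies with $\theta=0$.

When one of conditions 1–3 fails, use $\pi=J$. By (14), $K+J\le e^{O(n)}w$. The left side of (4) is therefore at most $e^{O(n)-cn^2}w$, which is at most $w/8$ for large $n$. ∎

## VI. Conclusion

The step to which Kirkpatrick objected can be removed from the Argument, but the perfect correlation cannot. Where a perfect correlation is coherent, the Born rule for the parts already gives a contradiction, however the alternatives are combined. For every other state, sufficiently mixed local environments make an ignorance interpretation consistent with all local measurements, although they leave the entanglement unchanged.

Consistency is all that has been shown. The models concern one round of measurements on the two parts. They say nothing about joint measurements or about states after measurement; for two qubits, Navascués (2014) showed that adding a post-selection requirement forces separable statistics. Nor do the theorems classify the states that have a model in a fixed dimension with no environment. They do show that any refutation for a state without a coherent perfect correlation must rest on an assumption about how much of its surroundings belongs to the part that is said to be in a pure state.
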